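\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ht}{\mathcal H}
\newcommand{\one}{\mathbf 1}

\title[Optimal variation for Ornstein--Uhlenbeck]{The optimal variational inequality\\ for the Ornstein--Uhlenbeck semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the largest rearrangement invariant norm in which the increments of a general Ornstein--Uhlenbeck semigroup in $\R^n$ satisfy a weak type $(1,1)$ inequality for the invariant measure. The constant is $O(\log(n+1))$, uniformly under a bound for one parameter that measures anisotropy and lack of symmetry. As consequences, we obtain a jump inequality with the supremum over the jump size inside the quasinorm, an inequality for Taylor's $\psi$-variation, and the exact growth $\sqrt{\log(1/(\varrho-2))}$ of the constant for the $\varrho$-variation as $\varrho\to2$.
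\end{abstract}

\maketitle

\section{Introduction}

In this paper we characterize the variation operators of a general Ornstein--Uhlenbeck semigroup that are of weak type $(1,1)$, and we show that their quasinorms grow at most logarithmically with the dimension.

Let $Q$ be a real, symmetric and positive definite $n\times n$ matrix, and let $B$ be a real matrix with spectrum in the open left half-plane. We write $(\Ht_t)_{t>0}$ for the semigroup generated by
\[
\mathcal L=\tfrac12\operatorname{tr}(Q\nabla^2)+\langle Bx,\nabla\rangle .
\]
Its invariant measure $\gamma_\infty$ is the centered Gaussian measure with covariance $Q_\infty$, where $Q_t=\int_0^te^{sB}Qe^{sB^*}ds$.

For a finite real sequence $d$, let $d_1^*\ge d_2^*\ge\dots$ be the numbers $|d_i|$ in decreasing order, followed by zeros. By a \emph{gauge} we mean a positively homogeneous functional $\|\cdot\|_E$ on finite sequences such that $\|d\|_E\le\|e\|_E$ whenever $d_i^*\le e_i^*$ for all $i$. The $E$-variation of a function $\phi$ on an interval $I$ is
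\[
\|\phi\|_{v(E),I}=\sup\big\|\big(\phi(t_i)-\phi(t_{i-1})\big)_{i=1}^N\big\|_E ,
\]
where $t_0<\dots<t_N$ range over $I$. We omit $I$ when it is $\R_+$. For $E=\ell^\varrho$ this is the $\varrho$-variation $\|\phi\|_{v(\varrho),I}$.

Variational inequalities go back to L\'epingle \cite{Le}. For $\varrho>2$, the $\varrho$-variation of $\Ht_tf$ is bounded on $L^p(\gamma_\infty)$, $1<p<\infty$, by results of Jones and Reinhold \cite{JR} and Le Merdy and Xu \cite{LX}. Casarino, Ciatti and Sj\"ogren proved that it is of weak type $(1,1)$, first for $n=1$ \cite{CCS1} and then for all $n$ \cite{CCS2}, and that this fails for $\varrho=2$. Later they obtained jump and oscillation inequalities of order $2$ \cite{CCS3,CCS4}; for jumps of symmetric semigroups, see also \cite{MSZ}. In particular, let $N_\lambda f(x)$ be the largest number of nonoverlapping intervals over which $t\mapsto\Ht_tf(x)$ changes by more than $\lambda$. The result of \cite{CCS3} is a bound
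\begin{equation}\label{oldjump}
\sup_{\lambda>0}\big\|\lambda\sqrt{N_\lambda f}\,\big\|_{L^{1,\infty}(\gamma_\infty)}\le C_{n,Q,B}\,\|f\|_{L^1(\gamma_\infty)} .
\end{equation}
The dependence of these weak type constants on $n$ is not specified.

To state our results, set $w_r=1/\log_2(r+1)$ for $r\ge1$. For a nonnegative sequence $a=(a_j)_{j\ge0}$, let
\[
[a]=\sup_\pi\sum_{j\ge0}w_{\pi(j)}\,a_j ,
\]
the supremum being over all injections $\pi:\N\to\N_+$. Thus the $r$-th largest term receives the weight $w_r$. We define
\begin{equation}\label{star}
\|d\|_\star=\big[(s_j(d)^2)_{j\ge0}\big]^{1/2},\qquad\text{where}\quad s_j(d)=2^{-j}\sum_{i\le4^j}d_i^* .
\end{equation}
Without the weights, this would be equivalent to the $\ell^2$ norm. Finally, we put
\[
\Theta=2\,\big\|Q_\infty^{-1/2}BQ_\infty^{1/2}\big\|\;\big\|Q_\infty^{1/2}Q^{-1}Q_\infty^{1/2}\big\| .
\]
One has $\Theta\ge1$, with equality for the classical semigroup $Q=I$, $B=-I$ in every dimension.

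\begin{theorem}\label{main}
There is an absolute constant $C$ such that for all $n$, $Q$, $B$ and all $f\in L^1(\gamma_\infty)$
\[
\gamma_\infty\big\{x:\|\Ht_tf(x)\|_{v(\star)}>\alpha\big\}\le\frac{C\,\Theta^2\log(n+1)}{\alpha}\,\|f\|_{L^1(\gamma_\infty)},\qquad\alpha>0 .
\]
\end{theorem}

No larger gauge is possible, for any of these semigroups.

\begin{theorem}\label{opt}
Fix $n$, $Q$, $B$, a gauge $E$ and $1\le p<\infty$. If the operator $f\mapsto\|\Ht_tf\|_{v(E)}$ is of weak type $(p,p)$ for $\gamma_\infty$ with constant $A$, then $\|d\|_E\le C\sqrt p\,A\,\|d\|_\star$ for all $d$, with $C$ absolute.

Consequently, the $E$-variation is of weak type $(1,1)$ if and only if $\|\cdot\|_E$ is dominated by a multiple of $\|\cdot\|_\star$.
\end{theorem}

For an increasing function $\psi$ with $\psi(0)=0$, the $\psi$-variation is that given by the gauge $\inf\{\alpha>0:\sum_i\psi(|d_i|/\alpha)\le1\}$.

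\begin{corollary}\label{cor}
Let $C_0=C\,\Theta^2\log(n+1)$, with a suitable absolute constant $C$.
\begin{enumerate}
\item[(a)] One has $\big\|\sup_{\lambda>0}\lambda\sqrt{N_\lambda f}\,\big\|_{L^{1,\infty}(\gamma_\infty)}\le C_0\|f\|_{L^1(\gamma_\infty)}$.
\item[(b)] For $\psi(s)=s^2/\log\log(e^e+1/s)$, the $\psi$-variation of $\Ht_tf$ is of weak type $(1,1)$ with constant $C_0$. The weak type fails for every increasing $\widetilde\psi$ such that $\widetilde\psi(s)/\psi(s)\to\infty$ as $s\to0$.
\item[(c)] For $2<\varrho\le3$, the best weak type $(1,1)$ constant $A_\varrho$ of the $\varrho$-variation satisfies
\[
\frac1C\sqrt{\log\frac2{\varrho-2}}\le A_\varrho\le C_0\sqrt{\log\frac2{\varrho-2}} .
\]
\end{enumerate}
\end{corollary}

Part (a) strengthens \eqref{oldjump}, and (c) is a sharp form of the main theorem of \cite{CCS2}. The function in (b) was found by Taylor \cite{Ta}, who determined the exact variation of Brownian motion. Theorem \ref{main} is stronger than (a) and (b) together; see Section \ref{variation}.

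The dimension deserves a comment. For the maximal operator of the heat semigroup, with Lebesgue measure, Spector and Stockdale \cite{SS} proved the weak type bound $O(\log n)$. Wang, Yu, Zhang, Zhang and Zhao \cite{WYZ} improved it to $O(\log\log n)$. We do not use these results, and we do not reach the second order of growth for our operators. We have not been able to decide whether $\log(n+1)$ can be removed from Theorem \ref{main}. Its removal would answer a question of Bogachev on the Ornstein--Uhlenbeck maximal operator and, by \cite[Theorem B]{WYZ}, the Stein--Str\"omberg problem for Euclidean balls.

Our proof uses no splitting of the kernel into local and global parts, and no Calder\'on--Zygmund theory. For $f\ge0$ we replace $u_t=\Ht_tf$ by $u_t/(1+u_t)$. This function solves the same equation with a nonnegative source of mass at most $\|f\|_1$. We then distinguish three ranges of time scales, separated by $\theta/n^2$ and $\theta$, where
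\begin{equation}\label{theta}
\theta(x,t)=\min\big(t,\ell(x)\big),\qquad\ell(x)=\frac n{n+|x|^2},
\end{equation}
in suitable coordinates. At the large scales, the function is close to a conditional expectation of a semimartingale, as in Rota's dilation \cite{Ro}. At the small scales it is almost increasing, by an estimate of Li--Yau type. The $O(\log n)$ dyadic scales in between are handled one at a time, which is also how the logarithm arises in \cite{SS}. The separation of long and short variations is standard \cite{JSW}. Our probabilistic arguments build on Taylor's idea of isolating the intervals where Brownian motion moves unusually fast; see also \cite{Qi}.

\subsection{Structure of the paper}
Section \ref{prelim} collects the facts we need about the semigroup. In Section \ref{variation} we study the norm \eqref{star}, deduce Corollary \ref{cor} and reduce Theorem \ref{main} to an estimate for the truncated function. Section \ref{mart} contains a martingale inequality. The long and short variations are treated in Sections \ref{long} and \ref{short}, where the proof of Theorem \ref{main} is completed. Theorem \ref{opt} is proved in Section \ref{sharp}.

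\subsection{Notation}
We write $a\lesssim b$ if $a\le Cb$ with an \emph{absolute} constant $C$, and $a\simeq b$ if $a\lesssim b\lesssim a$. Further, $\N=\{0,1,\dots\}$ and $\N_+=\N\setminus\{0\}$. All functions are real-valued. A dot denotes $\partial_t$, and $a_\pm=\max(\pm a,0)$. The increment of $\phi$ over an interval $I$ is written $\phi(I)$.

\section{The semigroup}\label{prelim}

Neither the theorems nor $\Theta$ are affected by the substitution $x=Q_\infty^{1/2}x'$ or by a dilation of time. We may thus assume that $\gamma_\infty=\gamma$ is the standard Gaussian measure and that the smallest eigenvalue of $Q$ is $2$. Then
\[
B+B^*=-Q,\qquad\|B\|=\Theta,\qquad2I\le Q\le2\Theta I,\qquad\|e^{tB}\|\le e^{-t},
\]
and $Q_t=I-e^{tB}e^{tB^*}$ satisfies $(1-e^{-2t})I\le Q_t\le2\Theta tI$. With $z$ a standard Gaussian vector,
\begin{equation}\label{kolm}
\Ht_tf(x)=\E\,f\big(e^{tB}x+Q_t^{1/2}z\big).
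\end{equation}
Since $Q_t<I$, the kernel of $\Ht_t$ with respect to $\gamma$ is bounded in the variable of integration, locally uniformly in $(x,t)$. Hence $\Ht_tf(x)$ is continuous in $t>0$ and in $f\in L^1(\gamma)$. From now on, $\|\cdot\|_p$ applied to a function on $\R^n$ is the norm of $L^p(\gamma)$.

The adjoint $\Ht_t^*$ is obtained by replacing $B$ by $B^*$. The operator $\Ht_t$ is the second quantization of $e^{tB^*}$ \cite{CG}. This means that it preserves the span $W_m$ of the Hermite polynomials of degree $m$, and acts there as the $m$-th symmetric tensor power of $e^{tB^*}$. In particular, for $g\in W_m$,
\[
\|\Ht_tg\|_2\le e^{-mt}\|g\|_2,\qquad\|\mathcal Lg\|_2\le m\Theta\|g\|_2 ,
\]
and integration in $t$ gives $\|(\Ht_t-I)g\|_2\le\Theta\min(1,mt)\|g\|_2$. The same holds for $\Ht_t^*$. Since $\|\nabla g\|_2^2=\sum_mm\|g_m\|_2^2$ for $g=\sum g_m$ with $g_m\in W_m$, it follows that
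\begin{gather}
\|(\Ht_t^*-I)g\|_2^2\le\Theta^2\min(t,1)\,\|\nabla g\|_2^2,\qquad\|\nabla\Ht_t^*g\|_2\le\|\nabla g\|_2,\label{spec1}\\
\sum_{h\in2^{\Z}}h^{-1}\|(\Ht_h-I)g\|_2^2\lesssim\Theta^2\|\nabla g\|_2^2 .\label{spec2}
\end{gather}
We also see that $\Ht_t$ is compact on $L^2(\gamma)$. Finally, the identity $\int|x|^2g^2\,d\gamma=\int(ng^2+2g\langle x,\nabla g\rangle)\,d\gamma$ implies
\begin{equation}\label{hardy}
\int|x|^2g^2\,d\gamma\le2n\|g\|_2^2+4\|\nabla g\|_2^2 .
\end{equation}

\section{The variation seminorm}\label{variation}

Each $s_j$ is a norm and a gauge. The same is therefore true of $\|\cdot\|_\star$, and $\|\cdot\|_{v(\star),I}$ is a seminorm. For continuous functions it can be computed with rational points. Given $d$, we set
\[
y_j=d_{4^j}^*,\qquad c_j=4^jy_j^2,\qquad j\in\N .
\]

\begin{lemma}\label{equiv}
One has $[c]\le\|d\|_\star^2\le36\,[c]$. Moreover,
\[
\|d\|_{\ell^\infty}\le\|d\|_\star\lesssim\|d\|_{\ell^2}\qquad\text{and}\qquad\sup_i\sqrt i\,d_i^*\le2\|d\|_\star .
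\]
\end{lemma}

\begin{proof}
Clearly $c_j\le s_j^2$. Grouping the indices $4^l\le i<4^{l+1}$, we get $s_j\le3\sum_{l\le j}2^{l-j}c_l^{1/2}$, so that $s_j^2\le18\sum_{l\le j}2^{l-j}c_l$. Since $[\,\cdot\,]$ is subadditive and does not increase under shifts, the first assertion follows. The others hold because $s_0=\|d\|_{\ell^\infty}$, $\sum_jc_j\le\frac43\|d\|_{\ell^2}^2$ and $i(d_i^*)^2\le4c_j$ for $4^j\le i<4^{j+1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}, assuming the theorems]
Part (a) follows from the last inequality of the lemma. For the upper bounds in (b) and (c), let $\|d\|_\star=1$. Then $y_j\le2^{-j}$ and $\sum_jw_{j+1}c_j\le1$. Thus
\[
\sum_i\psi(|d_i|)\le3\sum_j4^j\psi(y_j)\lesssim\sum_jw_{j+1}c_j\le1 ,
\]
which suffices because $\psi(s/M)\le\psi(s)/M^2$ for $M\ge1$. With $\eta=\varrho-2$, we have similarly
\[
\sum_i|d_i|^\varrho\le3\sum_j2^{-j\eta}c_j\le3\sup_j2^{-j\eta}\log_2(j+2)\lesssim\log\frac2\eta .
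\]

For the lower bound in (c), take $d_i=i^{-1/2}$ for $i\le4^m$, where $m=\lceil1/\eta\rceil$. Then $\|d\|_\star^2\simeq m/\log(m+1)$ and $\|d\|_{\ell^\varrho}^2\simeq m$, and Theorem \ref{opt} applies. For (b), take the numbers $d_i=(\log m/(mi))^{1/2}$ with $4^m<i\le4^{2m}$. Then $\|d\|_\star\lesssim1$, while $\sum\psi(d_i/\alpha)\simeq\alpha^{-2}$ for each fixed $\alpha$ and large $m$. Hence $\sum\widetilde\psi(d_i/\alpha)\to\infty$ as $m\to\infty$, for every $\alpha$.
\end{proof}

The numbers $i^{-1/2}$ with $4^N<i\le4^{N+m}$ and $N=2^m$ form a sequence for which the gauges in (a) and (b) stay bounded, whereas $\|d\|_\star^2\gtrsim m/\log m$.

We shall use one elementary property of the $2$-variation. If an interval $I$ is partitioned into intervals $J$, then
\begin{equation}\label{split}
\|\phi\|_{v(2),I}^2\le\sum_J\Big(\|\phi\|_{v(2),J}^2+4\sup_J|\phi|^2\Big).
\end{equation}
Indeed, among the increments that do not stay in one $J$, at most one enters and at most one leaves each $J$.

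\subsection{Simplifications}
To prove Theorem \ref{main}, we may take $\alpha=1$ and $f\ge0$. If $f_k\to f$ in $L^1(\gamma)$, then $\|\Ht_tf(x)\|_{v(\star)}\le\liminf\|\Ht_tf_k(x)\|_{v(\star)}$ for each $x$. So we may also assume that $f\in C_c^\infty(\R^n)$. As $\gamma$ is a probability measure, only the case
\[
\varepsilon:=\|f\|_1\le1/4
\]
needs a proof. Set
\[
u_t=\Ht_tf,\qquad b_t=\frac{u_t}{1+u_t}.
\]
These functions are smooth for $t\ge0$, with bounded derivatives in $x$.

As $t\to\infty$, we have $b_t(x)\to\varepsilon/(1+\varepsilon)\le1/4$. If $\|b_t(x)\|_{v(\star)}\le1/4$, it follows that $b_t(x)\le1/2$ and $u_t(x)\le1$ for all $t$. Then $|u_t(x)-u_s(x)|\le4|b_t(x)-b_s(x)|$, so that $\|u_t(x)\|_{v(\star)}\le1$. It is thus enough to prove
\begin{equation}\label{goal}
\gamma\big\{\|b_t\|_{v(\star)}>1/4\big\}\lesssim\Theta^2\log(n+1)\,\varepsilon .
\end{equation}

The chain rule gives
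\begin{equation}\label{pde}
\dot b_t=\mathcal Lb_t+\mu_t,\qquad\mu_t=\frac{\langle Q\nabla u_t,\nabla u_t\rangle}{(1+u_t)^3}\ge\langle Q\nabla b_t,\nabla b_t\rangle\ge2|\nabla b_t|^2 .
\end{equation}
Since $\gamma$ is invariant and $0\le b_t\le u_t$, integration of \eqref{pde} yields
\begin{equation}\label{energy}
2\int_0^\infty\|\nabla b_t\|_2^2\,dt\le\int_0^\infty\|\mu_t\|_1\,dt\le\varepsilon .
\end{equation}
By Duhamel's formula,
\begin{equation}\label{duh}
\Pi_{s,t}:=b_t-\Ht_{t-s}b_s=\int_s^t\Ht_{t-r}\mu_r\,dr\ge0,\qquad0\le s<t .
\end{equation}

\section{The variation of a martingale}\label{mart}

Let $\beta$ be a standard real Brownian motion.

\begin{lemma}\label{BM}
One has $\E\|\beta\|_{v(\star),[0,1]}^2<\infty$.
\end{lemma}

\begin{proof}
For $k\in\N$, let $\mathcal J_k$ consist of the intervals $J=[m2^{-k},(m+2)2^{-k}]$ with $0\le m<2^k$. Let $\xi_J$ be the oscillation of $\beta$ in $J$, divided by $|J|^{1/2}$. The $\xi_J$ are identically distributed, and $\Prob(\xi_J>y)\le4e^{-y^2/8}$. Set
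\[
G_k=\sum_{J\in\mathcal J_k}|J|\,\xi_J^4\,e^{\xi_J^2/32},\qquad G=\sup_kG_k .
\]
The mean of $G_k$ does not depend on $k$. Its variance is $O(2^{-k})$, because nonoverlapping intervals give independent terms. Hence $\E G<\infty$.

Take nonoverlapping intervals $I_i\subset[0,1]$, numbered so that $|\beta(I_i)|=d_i^*$, and an injection $\pi$. By Lemma \ref{equiv}, it is enough to show that $\sum_jw_{\pi(j)}c_j\lesssim1+G$. We consider only those $j$ for which $y_j>0$. With $\Gamma_j=\{i:4^{j-1}<i\le4^j\}$, we have $c_j\le\frac43\sum_{i\in\Gamma_j}y_j^2$.

Call $i\in\Gamma_j$ \emph{slow} if $w_{\pi(j)}y_j^2\le256\,|I_i|$, and \emph{fast} otherwise. The slow indices contribute at most $256$ to $\sum_j\sum_{i\in\Gamma_j}w_{\pi(j)}y_j^2$.

For a fast index $i\in\Gamma_j$, choose $J\in\bigcup_k\mathcal J_k$ with $I_i\subset J$ and $|J|<4|I_i|$. No $J$ is chosen more than three times, and
\[
64\,|J|\log_2(\pi(j)+1)<y_j^2\le|J|\,\xi_J^2 .
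\]
In particular, $|J|\le y_j^2$ and $e^{\xi_J^2/32}\ge\pi(j)^2$. Therefore
\[
y_j^2\le\frac{|J|^2\xi_J^4}{y_j^2}\le\frac1{\pi(j)^2}\,\frac{|J|}{y_j^2}\,|J|\,\xi_J^4\,e^{\xi_J^2/32}.
\]
Summing first over the intervals $J$ of a given length, and then over the lengths $|J|\le y_j^2$, we see that the fast indices in $\Gamma_j$ contribute at most $6G/\pi(j)^2$. This is summable in $j$.
\end{proof}

\begin{proposition}\label{martprop}
Every continuous square integrable martingale $M$ on $[0,T]$ satisfies $\E\|M\|_{v(\star),[0,T]}^2\lesssim\E\langle M\rangle_T$.
\end{proposition}

\begin{proof}
We use the Dambis--Dubins--Schwarz theorem \cite[Chapter V, Theorems 1.6 and 1.7]{RY}. It says that, possibly on a larger probability space, $M_t-M_0=\beta_{\langle M\rangle_t}$, where $\beta$ is a Brownian motion for a filtration in which $\tau=\langle M\rangle_T$ is a stopping time.

Let $V_k=\|\beta\|_{v(\star),[2^k,2^{k+1}]}$ for $k\in\Z$. Writing $\beta$ as a sum of functions that vary only in these intervals, we get
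\[
\|M\|_{v(\star),[0,T]}\le\sum_k(V_k-\E V_k)\one_{\{\tau>2^k\}}+\sum_k(\E V_k)\one_{\{\tau>2^k\}} .
\]
By scaling and Lemma \ref{BM}, $\E V_k^2\lesssim2^k$. The second sum is thus $\lesssim\sqrt\tau$. Since $V_k$ is independent of the past at time $2^k$, the terms of the first sum are orthogonal. Its second moment is $\lesssim\sum_k2^k\Prob(\tau>2^k)\lesssim\E\tau$.
\end{proof}

\section{The long variation}\label{long}

We compare $b_t$ with $\widetilde b_t=\Ht_t^*b_t$.

\begin{proposition}\label{tilde}
For $\alpha>0$ one has $\gamma\{\|\widetilde b_t\|_{v(\star)}>\alpha\}\lesssim(\alpha^{-1}+\alpha^{-2})\,\varepsilon$.
\end{proposition}

\begin{proof}
Let $Y$ be the stationary diffusion with generator $\mathcal L$, so that each $Y_s$ has law $\gamma$. Fix $T>0$. It\^o's formula and \eqref{pde} show that for $0\le s\le T$
\[
b_{T-s}(Y_s)=b_T(Y_0)+M_s-\int_0^s\mu_{T-r}(Y_r)\,dr .
\]
Here $M$ is a continuous martingale, and by \eqref{pde} and \eqref{energy}
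\[
\E\langle M\rangle_T=\int_0^T\!\!\int\langle Q\nabla b_t,\nabla b_t\rangle\,d\gamma\,dt\le\varepsilon .
\]
For bounded $g$ and $\varphi$, we have $\E[g(Y_{T-t})\varphi(Y_T)]=\int g\,\Ht_t\varphi\,d\gamma$. Hence
\[
\widetilde b_t(Y_T)=\E\big[b_t(Y_{T-t})\,\big|\,Y_T\big],\qquad0<t\le T .
\]
Jensen's inequality for the norm $\|\cdot\|_\star$ now gives, almost surely,
\[
\|\widetilde b_t(Y_T)\|_{v(\star),(0,T]}\lesssim\E\Big[\|M\|_{v(\star),[0,T]}+\int_0^T\mu_{T-r}(Y_r)\,dr\,\Big|\,Y_T\Big].
\]
The first term has second moment $\lesssim\varepsilon$ by Proposition \ref{martprop}, and the second has mean at most $\varepsilon$. We apply Chebyshev's inequality and let $T\to\infty$.
\end{proof}

With $\theta$ as in \eqref{theta}, define
\[
F_0(x)^2=\int_0^\infty\frac{|b_t(x)-\widetilde b_t(x)|^2}{\theta(x,t)}\,dt .
\]
Since $1/\theta\le1/t+1+|x|^2/n$, it follows from \eqref{hardy} and \eqref{spec1} that
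\[
\int\frac{|b_t-\widetilde b_t|^2}\theta\,d\gamma\le\Big(\frac1t+3\Big)\|b_t-\widetilde b_t\|_2^2+4\|\nabla(b_t-\widetilde b_t)\|_2^2\lesssim\Theta^2\|\nabla b_t\|_2^2 .
\]
Thus \eqref{energy} implies
\begin{equation}\label{F0}
\|F_0\|_2^2\lesssim\Theta^2\varepsilon .
\end{equation}

\subsection{Splitting of the time axis}
Fix $x$. Let $\mathcal J(x)$ be the family of maximal dyadic intervals $J=[a,a+|J|)$ such that $|J|\le\min(\ell(x),a/2)$. It is a partition of $\R_+$. By maximality, each such $J$ satisfies $2|J|>\ell(x)$ or $5|J|>a$. If $J^*=[a-|J|,a+2|J|]$, we conclude that
\begin{equation}\label{whit}
|J|\le\theta(x,t)\le10\,|J|,\qquad t\in J^* .
\end{equation}
In particular, the overlap of the intervals $J^*$ is bounded by an absolute constant.

In each $J$, choose a point $t_J$ where $|b_t(x)-\widetilde b_t(x)|^2$ does not exceed its mean over $J$. For $t\in J$, write
\[
b_t=\widetilde b_{t_J}+(b_{t_J}-\widetilde b_{t_J})+(b_t-b_{t_J}).
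\]
To the last two terms we apply Lemma \ref{equiv} and \eqref{split}. The result is
\begin{equation}\label{longshort}
\|b_t(x)\|_{v(\star)}\lesssim\|\widetilde b_t(x)\|_{v(\star)}+F_0(x)+\Big(\sum_{J\in\mathcal J(x)}\|b_t(x)\|_{v(2),J}^2\Big)^{1/2}.
\end{equation}

\section{The short variation}\label{short}

It remains to control the last term in \eqref{longshort}. Let $K=\lceil2\log_2n\rceil$. For $h\in2^{\Z}$, let $\chi_h(x,t)$ be the indicator of the condition $h\le\theta(x,t)\le10\cdot2^Kh$. We introduce
\begin{align*}
F_1(x)&=\sum_{h\in2^{\Z}}\frac1h\int_0^\infty\Pi_{t,t+h}(x)\,\chi_h(x,t)\,dt,\\
F_2(x)^2&=\sum_{h\in2^{\Z}}\frac1h\int_0^\infty|(\Ht_h-I)b_t(x)|^2\,dt,\\
F_3(x)^2&=\int_0^\infty\theta(x,t)\,\big(\dot b_t(x)\big)_-^2\,dt .
\end{align*}

\begin{lemma}\label{RM}
For every $x$,
\[
\Big(\sum_{J\in\mathcal J(x)}\|b_t(x)\|_{v(2),J}^2\Big)^{1/2}\lesssim F_1(x)+\sqrt{K+1}\,F_2(x)+2^{-K/2}F_3(x).
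\]
\end{lemma}

\begin{proof}
Write $\phi(t)=b_t(x)$ and fix $J=[a,a+|J|)\in\mathcal J(x)$. For $0\le y\le|J|$, the interval $I^y=[a-y,a-y+2|J|)$ contains $J$ and is contained in $J^*$. In this proof, $h$ runs over the numbers $2^{-k}|J|$ with $0\le k\le K$, the smallest of which is called $h_0$. Let $\mathcal P_h^y$ be the partition of $I^y$ into intervals of length $h$.

Let $\phi_0$ be the step function which on each $I\in\mathcal P_{h_0}^y$ takes the value of $\phi$ at the left endpoint. An interval between two of these endpoints is a union of nonoverlapping intervals from the partitions $\mathcal P_h^y$, at most two from each. Minkowski's inequality therefore gives the Rademacher--Menshov bound (cf.\ \cite{LL})
\[
\|\phi_0\|_{v(2),I^y}\le\sqrt2\,\sum_h\Big(\sum_{I\in\mathcal P_h^y}\phi(I)^2\Big)^{1/2}.
\]
Next, $\int_I|\dot\phi|=\phi(I)+2\int_I\dot\phi_-$. So \eqref{split} and the Cauchy--Schwarz inequality imply
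\[
\|\phi-\phi_0\|_{v(2),I^y}^2\lesssim\sum_{I\in\mathcal P_{h_0}^y}\phi(I)^2+h_0\int_{J^*}\dot\phi_-^2\,dt .
\]

By \eqref{duh}, $\phi(t+h)-\phi(t)=\Pi_{t,t+h}(x)+(\Ht_h-I)b_t(x)$. For the first of these terms we replace the $\ell^2$ sum by the $\ell^1$ sum. Then we average over $y$, observing that for $\Phi\ge0$
\[
\frac1{|J|}\int_0^{|J|}\sum_{[t,t+h)\in\mathcal P_h^y}\Phi(t)\,dy\le\frac1h\int_{J^*}\Phi(t)\,dt .
\]
In this way we obtain
\begin{align*}
\|\phi\|_{v(2),J}\lesssim{}&\sum_h\frac1h\int_{J^*}\Pi_{t,t+h}\,dt+\sqrt{K+1}\,\Big(\sum_h\frac1h\int_{J^*}|(\Ht_h-I)b_t|^2dt\Big)^{1/2}\\
&+\Big(2^{-K}|J|\int_{J^*}\dot\phi_-^2\,dt\Big)^{1/2}.
\end{align*}
By \eqref{whit}, $\chi_h(x,t)=1$ for $t\in J^*$ and these $h$. The lemma follows from the bounded overlap of the $J^*$.
\end{proof}

From \eqref{spec2} and \eqref{energy} we get at once
\begin{equation}\label{F2}
\|F_2\|_2^2\lesssim\Theta^2\varepsilon .
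\end{equation}

\begin{lemma}\label{F1}
One has $\|F_1\|_1\lesssim(K+\Theta)\,\varepsilon$.
\end{lemma}

\begin{proof}
Let $S_h=\{x:h\le\ell(x)\le10\cdot2^Kh\}$, which is empty for $h>1$. Then
\[
\chi_h(x,t)\le\one_{[h,\,10\cdot2^Kh]}(t)+\one_{S_h}(x).
\]
By \eqref{duh} and Fubini's theorem, the contribution of the first term to $\|F_1\|_1$ is at most
\[
\int_0^\infty\|\mu_r\|_1\;\#\{h\in2^{\Z}:h\le r\le11\cdot2^Kh\}\,dr\lesssim(K+1)\,\varepsilon .
\]
That of the second term is at most
\[
\int_0^\infty\!\!\int\mu_r(y)\sum_{h\le1}p_h(y)\,d\gamma(y)\,dr,\qquad p_h(y)=\sup_{0<s\le h}\Ht_s^*\one_{S_h}(y).
\]
So it suffices to show that $\sum_{h\le1}p_h(y)\lesssim K+\Theta$ for all $y$.

Let $s\le h\le1$. We have $\Ht_s^*\one_{S_h}(y)=\Prob(X\in S_h)$, where $X=e^{sB^*}y+Z$ and $Z$ is a centered Gaussian vector with $\E|Z|^2\le2\Theta hn$. Thus $|Z|^2\le n$, except with probability at most $2\Theta h$. When $|Z|^2\le n$, the bounds $e^{-\Theta}|y|\le|e^{sB^*}y|\le|y|$ give
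\[
\ell(y)/3\le\ell(X)\le3e^{2\Theta}\ell(y).
\]
It follows that $p_h(y)\le2\Theta h$ unless $2^{-K}\ell(y)/30\le h\le3e^{2\Theta}\ell(y)$. There are $\lesssim K+\Theta$ such values of $h$, and for them we use $p_h\le1$.
\end{proof}

\begin{lemma}\label{F3}
One has $\|F_3\|_2^2\lesssim\Theta^2n^2\varepsilon$.
\end{lemma}

\begin{proof}
Fix $(x,t)$ and let $\sigma=\sigma(t)=\frac12\min(t,1)$. Put
\[
U=u_{t-\sigma}\big(e^{\sigma B}x+Q_\sigma^{1/2}z\big)\ge0,\qquad a=\E U=u_t(x).
\]
Subtracting from $s/(1+s)$ its tangent at $a$, we find
\begin{equation}\label{breg}
\Pi_{t-\sigma,t}(x)=\frac a{1+a}-\E\frac U{1+U}=\E\frac{(U-a)^2}{(1+a)^2(1+U)}\ge\frac{\E(a-U)_+^2}{(1+a)^3}.
\end{equation}

Let $N=Q_\sigma^{-1/2}e^{\sigma B}$, so that $\|N\|^2\le1/(2\sigma)$. Differentiation of the Gaussian density in \eqref{kolm} gives
\[
\nabla^2u_t(x)=N^*\,\E\big[(zz^*-I)U\big]\,N=N^*\,\E\big[zz^*(U-a)\big]\,N .
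\]
Since $\E|z|^4\le3n^2$, this implies
\[
\operatorname{tr}(Q\nabla^2u_t(x))=\E\big[|Q^{1/2}N^*z|^2(U-a)\big]\ge-\frac{\sqrt3\,\Theta n}\sigma\big(\E(a-U)_+^2\big)^{1/2}.
\]
Now $\dot b_t=\frac12(1+a)^{-2}\operatorname{tr}(Q\nabla^2u_t)+\langle Bx,\nabla b_t\rangle$, and \eqref{breg} leads to
\[
(\dot b_t)_-\le\frac{\Theta n}\sigma\sqrt{\Pi_{t-\sigma,t}}+\Theta\,|x|\,|\nabla b_t| .
\]
As $\theta\le2\sigma$ and $\theta|x|^2\le n$, we obtain
\[
\int\theta\,(\dot b_t)_-^2\,d\gamma\lesssim\frac{\Theta^2n^2}{\sigma(t)}\int_{t-\sigma(t)}^t\|\mu_r\|_1\,dr+\Theta^2n\|\nabla b_t\|_2^2 .
\]
If $t-\sigma(t)\le r\le t$, then $r\le t\le r+2\sigma(r)$ and $\sigma(t)\ge\sigma(r)$. Integrating in $t$ and using \eqref{energy}, we get the lemma.
\end{proof}

\subsection{End of proof of Theorem \ref{main}}
By \eqref{longshort} and Lemma \ref{RM},
\[
\|b_t\|_{v(\star)}\lesssim\|\widetilde b_t\|_{v(\star)}+F_0+F_1+\sqrt{K+1}\,F_2+2^{-K/2}F_3 .
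\]
We apply Proposition \ref{tilde} to the first term. For the others we use Chebyshev's inequality together with \eqref{F0}, Lemma \ref{F1}, \eqref{F2} and Lemma \ref{F3}. This gives
\[
\gamma\{\|b_t\|_{v(\star)}>1/4\}\lesssim\big(1+\Theta^2+(K+\Theta)+(K+1)\Theta^2+2^{-K}n^2\Theta^2\big)\,\varepsilon .
\]
Since $2^K\ge n^2$ and $K+1\lesssim\log(n+1)$, we have proved \eqref{goal}, and with it Theorem \ref{main}. \qed

\section{Optimality}\label{sharp}

We first show that any sequence of small $\star$-norm is dominated, with large probability, by increments of Brownian motion. Then we reproduce these increments by means of the semigroup. Let $\delta=2^{-15}$.

\begin{lemma}\label{fill}
Let $0<\|d\|_\star^2\le\delta$. Then there is an integer $M$ with the following property. With probability at least $3/4$, there exist nonoverlapping intervals $I_i\subset[0,1]$, with endpoints in $M^{-1}\Z$, such that $|\beta(I_i)|\ge2d_i^*$ whenever $d_i^*>0$.
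\end{lemma}

\begin{proof}
Let $y_0,\dots,y_m$ be the nonzero terms of $(y_j)$. It is enough to find, for each $j\le m$, a number $3\cdot4^j$ of intervals over which $\beta$ changes by at least $2y_j$, all these intervals being nonoverlapping.

Let $\pi(j)\in\{1,\dots,m+1\}$ be the rank of $c_j$ in decreasing order, and set $a_j=w_{\pi(j)}c_j$. Then $\sum a_j\le\delta$ by Lemma \ref{equiv}. The $a_j$ decrease with the rank, so $\pi(j)a_j\le\delta$ and $c_j\le a_j\log_2(1+\delta/a_j)$. The numbers $\widetilde a_j=\sum_l2^{-|j-l|}a_l$ satisfy
\[
a_j\le\widetilde a_j\le\delta,\qquad\widetilde a_{j+1}\le2\widetilde a_j,\qquad\sum_j\widetilde a_j\le3\delta .
\]
Since $a\log(1+\delta/a)$ increases with $a$, we also have
\begin{equation}\label{cj}
c_j\le\widetilde a_j\log_2(1+\delta/\widetilde a_j).
\end{equation}
Let $h_j$ be the power of $2$ with $32\cdot4^{-j}\widetilde a_j\le h_j<64\cdot4^{-j}\widetilde a_j$. Then $h_{j+1}\le h_j/2$ and
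\begin{equation}\label{room}
\sum_j3\cdot4^jh_j\le576\,\delta\le1/2 .
\end{equation}

For $j=0,1,\dots,m$ in turn, we select dyadic intervals of length $h_j$, using only the values of $\beta$ on $h_j\Z\cap[0,1]$. At step $j$, condition on the values of $\beta$ on $2h_j\Z\cap[0,1]$, which determine all earlier selections. By \eqref{room}, at least $1/(4h_j)$ dyadic intervals of length $2h_j$ are still unused. The increments over their left halves are conditionally independent Gaussian variables of variance $h_j/2$.

A standard normal variable, translated by any constant, has modulus at least $y$ with probability at least $\frac12e^{-y^2}$. By \eqref{cj}, $8y_j^2/h_j\le\frac12\log(1+\delta/\widetilde a_j)$. So each of these increments has modulus at least $2y_j$ with conditional probability at least
\[
\tfrac12\,(1+\delta/\widetilde a_j)^{-1/2}\ge\widetilde a_j/(4\delta).
\]
The conditional mean $\nu_j$ of the number of such halves thus satisfies
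\[
\nu_j\ge\frac{\widetilde a_j}{16\,\delta h_j}\ge\frac{4^j}{1024\,\delta}=32\cdot4^j ,
\]
and the variance is at most $\nu_j$. By Chebyshev's inequality, there are at least $3\cdot4^j$ of them, except with probability at most $4/\nu_j\le4^{-j}/8$. We select the leftmost $3\cdot4^j$. The total probability of failure is less than $1/4$, and we take $M=1/h_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}]
By homogeneity we may assume that $\|d\|_\star^2=\delta$. Let $M$ be as in Lemma \ref{fill}.

The nonatomic probability space $(\R^n,\gamma)$ carries a sequence $(\zeta_k)$ of independent standard normal variables. It is orthonormal and $\Ht_t$ is compact, so $\|\Ht_t\zeta_k\|_2\to0$ as $k\to\infty$, for each $t>0$. On the other hand, $\|\Ht_t\zeta_k-\zeta_k\|_2\to0$ as $t\to0$, for each $k$. Given $\eta>0$, we can therefore start with $t_0=1$ and choose $k_1,t_1,\dots,k_M,t_M$ successively, with the $k_i$ increasing and the $t_m$ decreasing, so that
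\[
\|\Ht_{t_m}\zeta_{k_i}\|_2<\eta\quad\text{for }i>m,\qquad\|\Ht_{t_m}\zeta_{k_i}-\zeta_{k_i}\|_2<\eta\quad\text{for }i\le m .
\]
Define
\[
f=M^{-1/2}\sum_{i\le M}\zeta_{k_i},\qquad X_m=M^{-1/2}\sum_{i\le m}\zeta_{k_i}.
\]
Then $f$ is standard normal, so that $\|f\|_p\lesssim\sqrt p$. The sequence $(X_m)_{m=0}^M$ has the law of $(\beta_{m/M})_{m=0}^M$, and $\|\Ht_{t_m}f-X_m\|_2\le\eta\sqrt M$.

If $\eta$ is small enough, then outside a set of measure $1/4$ all the differences $|\Ht_{t_m}f-X_m|$ are less than half the smallest nonzero $d_i^*$. By Lemma \ref{fill}, there is thus a set of measure at least $1/2$ on which $t\mapsto\Ht_tf(x)$ has increments of modulus at least $d_i^*$ over nonoverlapping intervals. On this set, $\|\Ht_tf(x)\|_{v(E)}\ge\|d\|_E$. The weak type hypothesis now gives
\[
\|d\|_E\le2^{1/p}A\|f\|_p\lesssim\sqrt p\,A\,\|d\|_\star .
\]
The last assertion of the theorem follows from this and Theorem \ref{main}.
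\end{proof}

\end{document}
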